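# A SHORT PROOF OF THE RISK BOUND FOR SEQUENTIAL RANDOMIZED AGGREGATION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the main theorem of Audibert (2009), which bounds the expected risk of the SeqRand algorithm under the variance inequality. The proof draws the reference function at random and applies $\log t\le t-1$ to one likelihood ratio. It needs no duality formula, no lemma exchanging expectations with exponentials and no separate regret bound. The loss, the prior and the variance function are arbitrary, and the constants are unchanged.

Short proofs of the $L_q$-regression upper bound under a moment condition and of the generalized Assouad lemma are also given.

## 1. Introduction

In aggregation, a learner receives $n$ observations and must predict almost as well as the best member of a class $\mathcal G$. Averaging exponential weights over time solves this problem for many losses, as shown by Barron [4], Yang [17], Catoni [6] and Juditsky, Rigollet and Tsybakov [10]. The same weights underlie Vovk's approach to sequential prediction [16].

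Audibert [2] brought these two lines of work under one condition, the variance inequality. His Theorem 3.1 turns this condition into a risk bound for a randomized algorithm, and the principal upper bounds of his paper follow from it. Van Erven et al. [15] later studied the case of a zero variance function under the name of stochastic mixability. A recent leave-one-out argument [9] gives the fast rate for bounded, Lipschitz, strongly convex losses, but it concerns a different estimator and does not yield Theorem 3.1.

Our proof rests on a simple observation. If a function outperformed the algorithm by too much, its weight would grow until it exceeded the total mass available. Drawing that function at random makes this reasoning valid for any class and any prior.

The ingredients are classical. The product form of Bayes' rule is what lies behind Barron's chain rule [4]. Comparing the weights with a reference distribution goes back at least to Freund and Schapire [7] and Kivinen and Warmuth [11]. Evaluating a density ratio at a single random function is a device from PAC-Bayesian theory [5]. Our contribution is to combine them so that the intermediate results of the earlier proofs are not needed.

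Section 2 fixes the notation and recalls those proofs. Section 3 contains the theorem and its complete proof. Sections 4 and 5 are complements, on $L_q$-regression and on lower bounds. Section 6 assesses the simplification, and Section 7 proves the complements.

## 2. Notation and existing proofs

Let $Z_1,\dots,Z_{n+1}$ be independent with common law $P$ on $\mathcal Z=\mathcal X\times\mathcal Y$, where $P$ belongs to a known set $\mathcal P$. Only $Z_1^n\triangleq(Z_1,\dots,Z_n)$ is observed. Let $\bar{\mathcal G}\supset\mathcal G$ be the set of all prediction functions, $L$ a real-valued loss on $\mathcal Z\times\bar{\mathcal G}$, and $R(g)\triangleq\mathbb E_{Z\sim P}L(Z,g)$ the risk.

Write $\mathcal M$ for the set of probability distributions on $\mathcal G$, and fix a prior $\pi\in\mathcal M$. If $\rho\ll\pi$, its density is denoted $\frac\rho\pi$ and
$$K(\rho,\pi)\triangleq\mathbb E_{g\sim\rho}\log\frac\rho\pi(g).$$
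Otherwise $K(\rho,\pi)\triangleq+\infty$. The Gibbs distribution $\pi_{-F}$ has density proportional to $e^{-F}$ with respect to $\pi$.

As in [2], all maps are assumed measurable. Expectations are integrals against the joint law of the variables involved. They may be infinite, and a bound is asserted whenever its two sides are defined.

We know of two routes to Theorem 3.1.

- **Through partition functions.** The proof in [2] telescopes their logarithms. It then moves the expectation over the data inside an exponential by a separate lemma, and converts the result into a minimum over $\mathcal M$. The duality formula for $K$ is used three times.
- **Through a regret bound.** One first proves a bound for exponential weights on arbitrary sequences, such as Lemma 1 of [14]. This is done either with partition functions and the duality formula [3, 12], or by following the divergence from $\rho$ to the current weights round by round [7, 11]. One then applies the bound to the penalized losses and takes expectations.

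## 3. The algorithm and the proof of its risk bound

Fix $\lambda>0$ and a real-valued function $\delta_\lambda$ on $\mathcal Z\times\mathcal G\times\bar{\mathcal G}$. The *variance inequality* requires that to each $\nu\in\mathcal M$ there correspond a distribution $\hat\pi(\nu)$ on $\bar{\mathcal G}$ such that, for all $P\in\mathcal P$,
$$\mathbb E_{Z\sim P}\,\mathbb E_{g'\sim\hat\pi(\nu)}\log\mathbb E_{h\sim\nu}\,e^{\lambda[L(Z,g')-L(Z,h)-\delta_\lambda(Z,h,g')]}\le0.\tag{3.1}$$

ALGORITHM (SeqRand [2]). Start from $S_0\equiv0$. For $i=0,\dots,n$, put $\pi_i\triangleq\pi_{-\lambda S_i}$ and draw $\hat g_i$ from $\hat\pi(\pi_i)$. If $i<n$, update
$$S_{i+1}(h)\triangleq S_i(h)+L(Z_{i+1},h)+\delta_\lambda(Z_{i+1},h,\hat g_i).\tag{3.2}$$
Output $\hat g_I$, where $I$ is uniform on $\{0,\dots,n\}$ and independent of the rest.

Let $\hat\mu$ be the law of the output given $Z_1^n$, and let $\Delta_\lambda(g,g')\triangleq\mathbb E_{Z\sim P}\,\delta_\lambda(Z,g,g')$.

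THEOREM 3.1 ([2], Theorem 3.1). *Under (3.1), for every $P\in\mathcal P$ and every $\rho\in\mathcal M$,*
$$\mathbb E_{Z_1^n}\mathbb E_{g'\sim\hat\mu}R(g')\le\mathbb E_{g\sim\rho}R(g)+\mathbb E_{g\sim\rho}\mathbb E_{Z_1^n}\mathbb E_{g'\sim\hat\mu}\Delta_\lambda(g,g')+\frac{K(\rho,\pi)}{\lambda(n+1)}.\tag{3.3}$$
*If $\mathcal G$ is finite, $\pi$ is uniform and $\delta_\lambda\equiv0$, the expected risk is therefore at most $\min_{\mathcal G}R+\frac{\log|\mathcal G|}{\lambda(n+1)}$.*

PROOF. We may assume $K(\rho,\pi)<\infty$. Define $\pi_{n+1}$ by one more update (3.2), and draw $g\sim\rho$ independently of everything else. For $0\le i\le n$, set
$$D_i(h)\triangleq L(Z_{i+1},\hat g_i)-L(Z_{i+1},h)-\delta_\lambda(Z_{i+1},h,\hat g_i),\qquad a_i\triangleq\log\mathbb E_{h\sim\pi_i}e^{\lambda D_i(h)}.$$
Given $Z_1^i$ and $\hat g_0,\dots,\hat g_{i-1}$, the pair $(Z_{i+1},\hat g_i)$ has law $P\otimes\hat\pi(\pi_i)$. So (3.1) says that $a_i$ has nonpositive conditional mean.

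The first term of $D_i(h)$ does not depend on $h$, so the update multiplies $\pi_i$ by $e^{\lambda D_i-a_i}$. Hence the ratio $W_k\triangleq\frac{\pi_k}{\pi}(g)\big/\frac\rho\pi(g)$ satisfies
$$\sum_{i<k}\big[\lambda D_i(g)-a_i\big]-\log\frac\rho\pi(g)=\log W_k\le W_k-1.\tag{3.4}$$
Integrating over $g$ first gives $\mathbb EW_k=\mathbb E\,\pi_k(\frac\rho\pi>0)\le1$. The expectation of (3.4) for $k=n+1$ thus yields
$$\lambda\sum_{i=0}^n\mathbb ED_i(g)\le K(\rho,\pi).$$
Since $Z_{i+1}$ is independent of $(g,\hat g_i)$, we have $\mathbb ED_i(g)=\mathbb E[R(\hat g_i)-R(g)-\Delta_\lambda(g,\hat g_i)]$. Dividing by $\lambda(n+1)$ gives (3.3). For the last assertion, take $\rho$ to be the Dirac mass at a minimizer of $R$.

For unbounded losses, we check that these operations are legitimate. By (3.1), each $a_i$ is almost surely finite, so each $\pi_{i+1}$ exists. There is nothing to prove unless the left side of (3.3) exceeds $-\infty$ and the right side is below $+\infty$. In that case, each of the three signed terms of $D_i(g)$ has an integrable negative part. Suppose that $a_0,\dots,a_{i-1}$ are integrable. Then (3.4) with $k=i+1$ bounds $a_i$ from below by an integrable variable. Since its conditional mean is nonpositive, $a_i$ is integrable and $\mathbb Ea_i\le0$. Induction on $i$ completes the check. $\square$

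REMARK 3.1. For the finite-class bound, even $\log t\le t-1$ is superfluous. With $\rho$ a Dirac mass, $W_{n+1}$ is the final weight of one function, and a weight is at most $1$.

REMARK 3.2. Averaging the equality in (3.4) over $g$ gives the known identity expressing the regret through $K(\rho,\pi)-K(\rho,\pi_k)$; see [3] for a general version. This is the precise link with the second route of Section 2. Our proof never forms the divergences $K(\rho,\pi_k)$, so it does not need to know that they are finite or nonnegative.

REMARK 3.3. If the data are a fixed sequence and (3.1) holds for every Dirac mass $P$, the expectation of (3.4) with $k=n$ gives the sequential bound of [2], Theorem 4.6.

## 4. Application to $L_q$-regression under a moment condition

Take $L((x,y),g)=|y-g(x)|^q$ with $q>1$, and let $\Sigma_i(g)\triangleq\sum_{j\le i}L(Z_j,g)$. The following statement contains Corollary 7.2 of [2].

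COROLLARY 4.1. *Let $\mathcal G$ be a finite set of functions bounded by $b$, let $\pi$ be uniform, and assume $\mathbb E|Y|^s\le A$ for some $s\ge q$. Put*
$$\theta\triangleq\begin{cases}(s+1-q)/(q-1),& s\le2q-2,\\ (s+2-q)/q,& s\ge2q-2.\end{cases}$$
*For any $\lambda>0$, a function drawn uniformly among the mixtures $\mathbb E_{g\sim\pi_{-\lambda\Sigma_i}}g$, $0\le i\le n$, has expected risk at most*
$$\min_{\mathcal G}R+C\lambda^\theta+\frac{\log|\mathcal G|}{\lambda(n+1)},$$
*where $C$ depends only on $b$, $A$, $q$ and $s$.*

PROOF. See Section 7.1. $\square$

Choosing $\lambda$ proportional to $(\frac{\log|\mathcal G|}n)^{1/(1+\theta)}$ gives the rate $(\frac{\log|\mathcal G|}n)^v$. Here $v=1-\frac{q-1}s$ in the first case and $v=1-\frac q{s+2}$ in the second.

## 5. Lower bounds

The main lower bounds of [2] also have a short proof through Bayes' rule. Let $L((x,y),g)=\ell(y,g(x))$. Fix outputs $h_1\ne h_2$, numbers $0\le p_-<p_+\le1$, an input law $\mu$, and a partition $\mathcal X_0,\dots,\mathcal X_m$ of $\mathcal X$ with $\mu(\mathcal X_j)=w$ for $j\ge1$.

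A *hypercube* is a family $(P_\sigma)_{\sigma\in\{-,+\}^m}$ of distributions with input law $\mu$ and the following outputs. On $\mathcal X_j$, $j\ge1$, the output is $h_1$ with probability $p_{\sigma_j}$ and $h_2$ otherwise. On $\mathcal X_0$, its conditional law does not depend on $\sigma$. Define
$$\varphi_p(y)\triangleq p\,\ell(h_1,y)+(1-p)\,\ell(h_2,y),\qquad\phi(p)\triangleq\inf_y\varphi_p(y),$$
$$\psi(t)\triangleq\phi\big(tp_++(1-t)p_-\big)-t\phi(p_+)-(1-t)\phi(p_-),$$
$$d_{\rm I}\triangleq\psi(1/2),\qquad d_{\rm II}\triangleq\Big(\sqrt{p_+(1-p_-)}-\sqrt{(1-p_+)p_-}\Big)^2.$$
We take $\phi$ and the optimal risks to be finite. With $\sigma$ uniform and the sample drawn from $P_\sigma$, let $\alpha_j\triangleq\mathbb P(\sigma_j=+\mid Z_1^n)$.

THEOREM 5.1. *If $\mathcal P$ contains this hypercube, every estimator $\hat g$, randomized or not, satisfies*
$$\begin{aligned}\sup_{P\in\mathcal P}\Big\{\mathbb ER(\hat g)-\inf_{\bar{\mathcal G}}R\Big\}&\ge mw\,\mathbb E\psi(\alpha_1)\\&\ge mwd_{\rm I}\max\Big\{(1-w)^n,\ 1-\sqrt{1-(1-wd_{\rm II})^n}\Big\}.\end{aligned}$$

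PROOF. See Section 7.2. $\square$

The first inequality is Theorem 8.1 of [2], written with the posterior probability $\alpha_1$ in place of the likelihood ratio $\alpha_1/(1-\alpha_1)$. The second gives all the lower bounds of Theorem 8.2 there, because $(1-wd_{\rm II})^n$ is at least both $(1-d_{\rm II})^{nw}$ and $1-nwd_{\rm II}$.

## 6. Summary of contributions and limits

Theorem 3.1 follows at full strength from the expectation of the single line (3.4). The same line supplies the integrability needed for unbounded losses. No outside result is used beyond Fubini's theorem.

Relative to [2], the duality formula, the exchange lemma and the telescoping of partition functions are gone. Relative to the regret route, there is no intermediate theorem and no potential to follow. This second gain is the smaller one: it is an economy in a classical argument, not a new mechanism.

We have not reproved the particular hypercube constructions of [2], Section 8.3, which show that the rates of Section 4 are optimal.

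## 7. Proofs

### 7.1. Proof of Corollary 4.1

Let $\hat\pi(\nu)$ be the Dirac mass at $\bar g\triangleq\mathbb E_{g\sim\nu}g$. Fix $(x,y)$, and put $T\triangleq|y|+b$ and $f(u)\triangleq|y-u|^q$ for $|u|\le b$. We bound
$$\Gamma\triangleq\lambda^{-1}\log\mathbb E_{g\sim\nu}e^{\lambda[f(\bar g(x))-f(g(x))]}$$
in three ways.

- The oscillation of $f$ is at most $\omega\triangleq2bqT^{q-1}$, so $\Gamma\le\omega$.
- Hoeffding's lemma [8] states that $\log\mathbb Ee^{\lambda(\mathbb EV-V)}\le\lambda^2\omega^2/8$ when $V$ lies in an interval of length $\omega$. With the convexity of $f$, it gives $\Gamma\le\lambda\omega^2$.
- If $\lambda qT^q\le q-1$, then $\lambda(f')^2\le f''$ away from $y$. The $C^1$ function $e^{-\lambda f}$ is then concave, so $\Gamma\le0$ (an argument from [11]).

If $s\le2q-2$, then $0<\theta\le1$ and the first two bounds give $\Gamma\le\omega^{1-\theta}(\lambda\omega^2)^\theta$. If $s\ge2q-2$, then $\theta\ge1$ and the last two give
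$$\Gamma\le\lambda\omega^2\Big(\frac{\lambda qT^q}{q-1}\Big)^{\theta-1}.$$
In both cases the bound equals $C'\lambda^\theta T^s$, with $C'$ depending only on $b$, $q$ and $s$.

Thus (3.1) holds with $\delta_\lambda=C'\lambda^\theta(|y|+b)^s$. This function depends only on the observation, so $\pi_i=\pi_{-\lambda\Sigma_i}$. Apply (3.3) with a Dirac mass $\rho$, and use $\mathbb E(|Y|+b)^s\le2^s(A+b^s)$. $\square$

### 7.2. Proof of Theorem 5.1

Following Assouad [1], bound the supremum from below by the average over $\sigma$. Compare $\hat g$ with functions that agree with it on $\mathcal X_0$ and are constant on each other cell. This shows that its excess risk is at least
$$\sum_{j=1}^m\int_{\mathcal X_j}\big[\varphi_{p_{\sigma_j}}(\hat g(x))-\phi(p_{\sigma_j})\big]\,\mu(dx).$$
Given the sample, $\hat g$ is independent of $\sigma$. As $\varphi_p$ is affine in $p$, the conditional mean of the $j$th integrand is at least $\psi(\alpha_j)$. The $\alpha_j$ share the same law, which proves the first inequality.

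Write $\alpha=\alpha_1$. The function $\psi$ is concave and vanishes at $0$ and $1$, so
$$\psi(\alpha)\ge d_{\rm I}\,(1-|2\alpha-1|)\ge0.$$
As in [2], condition on the number $N$ of inputs in $\mathcal X_1$, which is binomial with parameters $n$ and $w$. If $N=0$, then $\alpha=1/2$. This gives the term $(1-w)^n$.

Given $N$, let $Q_\pm$ be the law of the $N$ outputs in $\mathcal X_1$ when $\sigma_1=\pm$. The likelihood factorizes over the cells, so $\alpha=Q_+/(Q_++Q_-)$, evaluated at these outputs. Their law given $N$ is $(Q_++Q_-)/2$. Hence
$$\mathbb E\big[2\sqrt{\alpha(1-\alpha)}\,\big|\,N\big]=\Big(\sqrt{p_+p_-}+\sqrt{(1-p_+)(1-p_-)}\Big)^N=(1-d_{\rm II})^{N/2}.$$
The point $(|2\alpha-1|,\,2\sqrt{\alpha(1-\alpha)})$ lies on the unit circle, so its conditional mean lies in the unit disc (this is Le Cam's inequality; see [13]). Therefore
$$\big(\mathbb E|2\alpha-1|\big)^2\le\mathbb E\Big[\mathbb E\big(|2\alpha-1|\,\big|\,N\big)^2\Big]\le1-\mathbb E(1-d_{\rm II})^N=1-(1-wd_{\rm II})^n,$$
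which gives the other term. $\square$

## References

[1] Assouad, P. (1983). Deux remarques sur l'estimation. *C. R. Acad. Sci. Paris Sér. I Math.* **296** 1021–1024.

[2] Audibert, J.-Y. (2009). Fast learning rates in statistical inference through aggregation. *Ann. Statist.* **37** 1591–1646. arXiv:0909.1468.

[3] Balsubramani, A. (2026). The concentration game: Bayesian updating, regret, and information. arXiv:2608.18061.

[4] Barron, A. (1987). Are Bayes rules consistent in information? In *Open Problems in Communication and Computation* 85–91. Springer.

[5] Blanchard, G. and Fleuret, F. (2007). Occam's hammer. In *Proc. COLT 2007*.

[6] Catoni, O. (2004). *Statistical Learning Theory and Stochastic Optimization.* Lecture Notes in Math. **1851**. Springer.

[7] Freund, Y. and Schapire, R. E. (1999). Adaptive game playing using multiplicative weights. *Games Econom. Behav.* **29** 79–103.

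[8] Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

[9] Høgsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.

[10] Juditsky, A., Rigollet, P. and Tsybakov, A. B. (2008). Learning by mirror averaging. *Ann. Statist.* **36** 2183–2206.

[11] Kivinen, J. and Warmuth, M. K. (1999). Averaging expert predictions. In *Proc. EuroCOLT 1999* 153–167.

[12] Lugosi, G. and Neu, G. (2023). Online-to-PAC conversions: Generalization bounds via regret analysis. arXiv:2305.19674.

[13] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer.

[14] van der Hoeven, D., van Erven, T. and Kotłowski, W. (2018). The many faces of exponential weights in online learning. In *Proc. COLT 2018*. arXiv:1802.07543.

[15] van Erven, T., Grünwald, P. D., Mehta, N. A., Reid, M. D. and Williamson, R. C. (2015). Fast rates in statistical and online learning. *J. Mach. Learn. Res.* **16** 1793–1861.

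[16] Vovk, V. (1990). Aggregating strategies. In *Proc. COLT 1990*.

[17] Yang, Y. (2000). Mixing strategies for density estimation. *Ann. Statist.* **28** 75–87.
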